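\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CR}{\mathcal R}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\type}[1]{^{[#1]}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Parallelepipeds, locally nilpotent groups, and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1969, Plotkin asked whether every locally nilpotent group is a
homomorphic image of a torsion-free locally nilpotent group. We recast
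this as a closing problem for cubes of nilpotent groups, and show that
parallelograms can always be closed while some parallelepipeds cannot.
We deduce a negative answer, with a counterexample of derived length
$3$ and cardinality $2^{\aleph_1}$. The answer is positive for
metabelian groups and for groups of cardinality at most $\aleph_1$.
For cardinality $\aleph_2$ it is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

In the third issue of the Kourovka Notebook,
Plotkin~\cite[Problem~3.47]{Kou} asked whether every locally
nilpotent group is a homomorphic image of a torsion-free locally
nilpotent group. The question appears again as Problem~(N3) in the
list of Baumslag, Myasnikov and Shpilrain~\cite{BMS}. For a nilpotent
group the answer is immediate, since free nilpotent groups are
torsion-free. Positive answers for periodic groups and for countable
groups go back to Levich and Tokarenko~\cite{LT} and to Romanovski\u\i{}
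(see the comments in~\cite{Kou}). To our knowledge the general case has
remained open. The purpose of this paper is to settle it.

Let us say that a group $G$ \emph{has a cover} if it is a homomorphic
image of a torsion-free locally nilpotent group. Suppose that $G$ is
locally nilpotent and fix a set of generators. Each finite set $S$ of
generators spans a nilpotent group, and this group has a cover. The
whole difficulty is to make these covers agree with each other. The
subsets of $S$ are the vertices of the cube $\{0,1\}^S$, and so one is
led to ask whether compatible covers, given at all vertices of a cube
but the last, can be completed by a cover at the last vertex.

The use of cubes is suggested by the work of Host and
Kra~\cite{HK} on the structures underlying the Gowers norms. Their
central axiom is a closing property: three vertices of a
parallelogram, or seven vertices of a parallelepiped, can be completed.
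They show that in dimension $2$ such a structure is always described by
a group, and that in dimension $3$ there is an obstruction, the missing
symmetries appearing only after a passage to a divisible group. Our
cubes have groups at their vertices instead of points, and no theorem
of~\cite{HK} is needed. But the closing
property, the groups spanned by face elements, and the comparison with
a divisible group have analogues here, and we find the same break between dimensions $2$
and $3$.

In dimension $2$ there is no obstruction (Theorem~\ref{th:closing}).
It follows that every locally nilpotent group of cardinality at most
$\aleph_1$ has a cover and that, under Martin's Axiom, so does every
locally nilpotent group of cardinality less than $2^{\aleph_0}$
(Theorem~\ref{th:small}).

In dimension $3$ the closing property fails
(Example~\ref{ex:notclosed}), for the following reason. A torsion-free
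nilpotent group $\gen{s,u,v}$ lies in a divisible one, where we can
conjugate the subgroup $\gen{u,v}$ by a $p$-th root of $s$. Suitable
powers of the two conjugated generators fall back into $\gen{s,u}$ and
$\gen{s,v}$, and they span a group whose class is at most that of
$\gen{u,v}$. A finite $p$-group has no reason to satisfy this
constraint, and an iterated wreath product of three cyclic groups
violates it as badly as we like.

A diagonal argument then gives our main result
(Theorem~\ref{th:main}): \emph{for every prime $p$, there is a locally
nilpotent group which is residually a finite $p$-group, has derived
length $3$ and cardinality $2^{\aleph_1}$, and is not a homomorphic
image of any torsion-free locally nilpotent group.} The proof is carried
out in ZFC. It occupies Sections~\ref{sec:three} and~\ref{sec:main}, and
does not depend on the results of Section~\ref{sec:two}.

The derived length cannot be lowered, because metabelian locally
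nilpotent groups have covers (Theorem~\ref{th:metab}). In
Section~\ref{sec:smaller} we discuss how far the cardinality can be
lowered.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $g^h=h\inv gh$ and $[g,h]=g\inv g^h$.
Longer commutators are left-normed, and $\gamma_n(H)$ is the $n$-th term
of the lower central series of $H$. If $H$ is nilpotent, its class
$\cl H$ is the least $c\in\N$ with $\gamma_{c+1}(H)=\{1\}$. The cyclic
group of order $n$ is $C_n$, and $F_X$ is the free group on the set
$X$. For $T\subset X$, we consider $F_T$ as a subgroup of $F_X$ and let
$$
 r_T\colon F_X\to F_T
$$
be the retraction mapping each generator outside $T$ to $1$. Thus
$r_T\circ r_{T'}=r_{T\cap T'}$.

We use the following classical facts, due to Hirsch, Mal'cev and Hall
(see~\cite{Hall} or~\cite[Chapters~1 and~2]{LR}).

\begin{enumerate}
\item[(F1)] Let $H$ be a finitely generated nilpotent group. Then $H$
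is finitely presented and residually finite, its subgroups are finitely
generated, and its elements of finite order form a finite normal
subgroup. A subgroup containing a positive power of each element of a
generating set of $H$ has finite index.

\item[(F2)] A torsion-free nilpotent group embeds in a torsion-free
nilpotent group in which every element has roots of all orders. A
subgroup of finite index in a torsion-free nilpotent group has the same
class as the whole group.

\item[(F3)] A finitely generated torsion-free nilpotent group $K$ has
elements $g_1,\dots,g_m$ such that each $x\in K$ is uniquely of the form
$g_1^{x_1}\cdots g_m^{x_m}$ with $x_i\in\Z$, and such that
$$
 (xy)_i=x_i+y_i+\lambda_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1})
$$
for some polynomials $\lambda_i$ with rational coefficients.
\end{enumerate}

\section{Parallelograms}
\label{sec:two}

In this section, $G$ is a locally nilpotent group, $X$ is a nonempty
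set, and $\pi\colon F_X\to G$ is a surjective homomorphism.

\subsection{Definition and examples}

\begin{definition}
\label{def:chart}
Let $S$ be a finite subset of $X$. A \emph{chart} over $S$ is a normal
subgroup $R$ of $F_S$ such that:
\begin{enumerate}
\item $F_S/R$ is torsion-free and nilpotent.
\item $R\subset\ker\pi$.
\item $r_T(R)\subset R$ for every $T\subset S$.
\end{enumerate}
\end{definition}

If $R$ is a chart over $S$ and $T\subset S$, then $R\cap F_T=r_T(R)$ is a
chart over $T$. We call it the \emph{restriction} of $R$ to $T$, and say
that $R$ \emph{extends} it. A chart therefore places a torsion-free
nilpotent group at each vertex of $\{0,1\}^S$, with an inclusion and a
retraction along each edge.

\begin{example}
\label{ex:charts}
If $S$ has at most one element, the trivial subgroup is a chart over
$S$. For any finite $S$ and any $c\geq\cl\pi(F_S)$, the subgroup
$\gamma_{c+1}(F_S)$ is a chart over $S$.
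\end{example}

\begin{lemma}
\label{lem:directed}
Let $\CR$ be a family of charts whose domains have union $X$, and
assume that any two charts in $\CR$ have a common extension in $\CR$.
Then $G$ has a cover.
\end{lemma}

\begin{proof}
The union $R_\infty$ of the charts in $\CR$ is a normal subgroup of
$F_X$ contained in $\ker\pi$. If $R\in\CR$ is a chart over $S$, then
$R_\infty\cap F_S=R$. Thus $F_X/R_\infty$ is a directed union of
torsion-free nilpotent groups, and it maps onto $G$.
\end{proof}

\subsection{The face group}
The last condition in Definition~\ref{def:chart} can always be
arranged. We do so with a group of the kind used in~\cite{HK}.

\begin{notation}
Let $Q$ be a group and $S$ a finite set. For $g\in Q$ and $x\in S$, we
write $g\type x$ for the element of $Q^{\{0,1\}^S}$ that is equal to $g$
on the face $\{\epsilon\colon\epsilon_x=1\}$ and to $1$ elsewhere.
\end{notation}

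\begin{lemma}
\label{lem:face}
Let $S\subset X$ be finite and let $\phi\colon F_S\to Q$ be a
homomorphism into a torsion-free nilpotent group, with
$\ker\phi\subset\ker\pi$. Among the subgroups of $\ker\phi$ that are
mapped into themselves by every $r_T$, $T\subset S$, there is a largest
one, and it is a chart over $S$.
\end{lemma}

\begin{proof}
Map $F_S$ to $Q^{\{0,1\}^S}$ by sending each $x\in S$ to the face
element $\phi(x)\type x$, and let $R$ be the kernel. Then $F_S/R$ is
torsion-free and nilpotent. The coordinate of this map at the vertex
corresponding to $T\subset S$ is $\phi\circ r_T$, and so
$$
 R=\bigcap_{T\subset S}\ker(\phi\circ r_T)\ .
$$
Since $r_T\circ r_{T'}=r_{T\cap T'}$, this subgroup has all the required
properties.
\end{proof}

\subsection{Amalgams over a retract}
We next show that an amalgam of two torsion-free nilpotent groups over
a common retract has enough torsion-free nilpotent quotients. The
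method of representing a free product by units of a truncated free
product of rings is classical, and goes back to Magnus and to
Mal'cev~\cite{Mal}.

\begin{notation}
If $K$ is a group, $I(K)$ is the augmentation ideal of $\Z K$, and
$$
 J_n(K):=\bigl\{a\in I(K)\colon ka\in I(K)^n\text{ for some }
 k\in\N\bigr\}\ .
$$
\end{notation}

This is a two sided ideal, invariant under all automorphisms of $K$.

\begin{lemma}
\label{lem:isolator}
Let $K$ be a finitely generated torsion-free nilpotent group and let
$\psi\colon K\to P$ be a homomorphism into a finite $p$-group. For all
sufficiently large $n$, the induced map $\Z K\to\F_pP$ vanishes on
$J_n(K)$.
\end{lemma}

\begin{proof}
We use the coordinates of (F3). Let $|P|=p^r$ and $h\in P$. The
indicator function of $\psi\inv(h)$ has period $p^r$ in each coordinate.
Modulo $p$, the functions $\binom xj$, $0\leq j<p^r$, have period $p^r$
and are linearly independent, so they span all functions
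$\Z\to\F_p$ with this period. Hence the indicator function is congruent
modulo $p$ to a polynomial $f_h(x_1,\dots,x_m)$ taking integer values.

Assign positive integer weights to $x_1,\dots,x_m$ successively, so that
the weight of $x_i$ exceeds the weighted degree of $\lambda_i$ in
$x_1,\dots,x_{i-1}$. For each $y\in K$, replacing a polynomial $f(x)$ by
$f(xy)-f(x)$ then lowers its weighted degree. Extend $f_h$ to an
additive map $\Z K\to\Z$. If $n$ exceeds the weighted degree of $f_h$,
this map vanishes on all products $(y_1-1)\cdots(y_n-1)$, and thus on
$I(K)^n$. Since $\Z$ is torsion-free, it vanishes on $J_n(K)$. Finally,
the image of $a\in\Z K$ in $\F_pP$ is $\sum_{h\in P}f_h(a)\,h$.
\end{proof}

\begin{proposition}
\label{prop:amalgam}
Let $N_1=K_1\rtimes N_0$ and $N_2=K_2\rtimes N_0$ be finitely generated
torsion-free nilpotent groups, and let
$$
 \Gamma:=N_1*_{N_0}N_2=(K_1*K_2)\rtimes N_0\ .
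$$
For every homomorphism $\psi$ from $\Gamma$ to a nilpotent group, there
is a homomorphism $\phi$ from $\Gamma$ to a torsion-free nilpotent group
with $\ker\phi\subset\ker\psi$.
\end{proposition}

\begin{proof}
By (F1), the group $\psi(\Gamma)$ embeds in the direct product of a
torsion-free nilpotent group and finitely many groups of prime power
order. So we can assume that $\psi$ takes its values in a finite
$p$-group $P$. Choose $n$ such that Lemma~\ref{lem:isolator} applies to
both $K_1$ and $K_2$, and such that the $n$-th power of the augmentation
ideal of $\F_pP$ is zero.

\medskip\noindent\emph{Step 1.}
For $i=1,2$, set $A_i=I(K_i)/J_n(K_i)$. This is a ring without unit, it
is additively torsion-free, and $A_i^n=0$. The free product of the
rings $A_1$ and $A_2$ is the direct sum of the tensor products
$$
 A_{i_1}\otimes\dots\otimes A_{i_\ell}\ ,\qquad
 \ell\geq1,\quad i_j\neq i_{j+1}\ .
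$$
Multiplication is concatenation, two adjacent factors being multiplied
when they come from the same ring. The summands with $\ell>n$ form an
ideal. Let $A$ be the quotient by this ideal. Then $A$ is additively
torsion-free, and it is nilpotent because every product of $n^2$
elements of $A_1\cup A_2$ vanishes. The group $N_0$ acts on $A$ by ring
automorphisms.

Call an action of $N_0$ on an abelian group \emph{unipotent} if there is
a finite series of invariant subgroups with trivial action on each
factor. This property passes to invariant subgroups, quotients,
extensions and tensor products. Since $N_i$ is nilpotent, the action on
$K_i/\gamma_2(K_i)$ is unipotent. Each $I(K_i)^j/I(K_i)^{j+1}$ is a
quotient of a tensor power of this group. Therefore the actions on
$A_i$ and on $A$ are unipotent.

\medskip\noindent\emph{Step 2.}
We claim that $Q:=(1+A)\rtimes N_0$ is torsion-free and nilpotent.
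Suppose that $a\in A$ and $(1+a)^k=1$ for some $k\in\N$. Then
$a(k+b)=0$ for some $b\in A$. As $k+b$ is invertible in
$\Q\oplus(A\otimes\Q)$, we get $a=0$. Thus $1+A$ is torsion-free, and so
is $Q$.

Refine $A\supset A^2\supset\cdots$ to a finite series
$A=B_0\supset B_1\supset\dots\supset B_r=0$ of invariant subgroups with
trivial action on each factor. Then $AB_j+B_jA\subset B_{j+1}$. Hence
each $1+B_j$ is normal in $Q$ and $[1+B_j,Q]\subset1+B_{j+1}$. Since
$Q/(1+A)=N_0$ is nilpotent, the claim follows.

\medskip\noindent\emph{Step 3.}
Define $\phi\colon\Gamma\to Q$ to be the identity on $N_0$ and to map
$k\in K_i$ to $1+(k-1)\in1+A_i$. By the choice of $n$, the map $\psi$
induces ring homomorphisms from $A_1$ and $A_2$ to $\F_pP$, and these
extend to a ring homomorphism $\theta\colon A\to\F_pP$. The map $\theta$
carries the action of $g\in N_0$ to conjugation by $\psi(g)$. Therefore
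$$
 (1+a)\,g\mapsto\bigl(1+\theta(a)\bigr)\psi(g)
$$
is a homomorphism from $Q$ to the group of units of $\F_pP$. Its
composition with $\phi$ is $\psi$, and so $\ker\phi\subset\ker\psi$.
\end{proof}

\subsection{Closing parallelograms}

\begin{theorem}
\label{th:closing}
Let $R_1$ and $R_2$ be charts over $S_1$ and $S_2$, with the same
restriction $R_0$ to $S_0=S_1\cap S_2$. Then some chart over
$S=S_1\cup S_2$ extends both of them.
\end{theorem}

\begin{proof}
Write $N_i=F_{S_i}/R_i$ for $i=0,1,2$. The map $r_{S_0}$ induces
retractions of $N_1$ and of $N_2$ onto $N_0$, and so we are in the
setting of Proposition~\ref{prop:amalgam}. There is a natural surjection
$F_S\to\Gamma=N_1*_{N_0}N_2$, and the restriction of $\pi$ to $F_S$
factors through it. There are also retractions $\Gamma\to N_1$ and
$\Gamma\to N_2$. Together these give a homomorphism from $\Gamma$ to the
nilpotent group $\pi(F_S)\times N_1\times N_2$, which is one to one on
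$N_1$ and on $N_2$.

Apply Proposition~\ref{prop:amalgam} to this homomorphism and compose
with $F_S\to\Gamma$. We obtain a homomorphism $\phi$ from $F_S$ to a
torsion-free nilpotent group such that
$$
 \ker\phi\subset\ker\pi\quad\text{ and }\quad
 \ker\phi\cap F_{S_i}=R_i\ \text{ for }i=1,2\ .
$$
Let $R\subset\ker\phi$ be the chart given by Lemma~\ref{lem:face}. For
$T\subset S$ we have $r_T(R_i)=r_{T\cap S_i}(R_i)\subset R_i$. By
maximality $R_i\subset R$, and thus $R\cap F_{S_i}=R_i$.
\end{proof}

\subsection{Groups of small cardinality}
We refer to~\cite[Chapter~II]{Kun} for the $\Delta$-system lemma and for
Martin's Axiom. Recall that this axiom provides, in any partial order
with no uncountable antichain, a filter meeting any given family of
fewer than $2^{\aleph_0}$ dense sets.

\begin{theorem}
\label{th:small}
A locally nilpotent group $G$ has a cover in each of the following
cases:
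\begin{enumerate}
\item\label{it:aleph1} $|G|\leq\aleph_1$.
\item\label{it:MA} Martin's Axiom holds and $|G|<2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For part~\eqref{it:aleph1}, take $X=\omega_1$. By an \emph{atlas} on
$Y\subset X$ we mean the choice of a chart $R_S$ over each finite
$S\subset Y$, compatibly with restriction. We claim that if $Y$ is
countable and $x\notin Y$, then every atlas on $Y$ extends to an atlas
on $Y\cup\{x\}$.

Write $Y$ as the union of finite sets
$\emptyset=S_0\subset S_1\subset\cdots$. We build charts $R'_n$ over
$S_n\cup\{x\}$ extending $R_{S_n}$, starting from the trivial subgroup
$R'_0$. The charts $R'_n$ and $R_{S_{n+1}}$ have the same restriction to
$S_n$, and Theorem~\ref{th:closing} gives a common extension
$R'_{n+1}$. The restrictions of the charts $R'_n$ form the required
atlas.

Every ordinal below $\omega_1$ is countable. By transfinite induction,
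taking unions at limit stages, we obtain an atlas on $X$. We conclude
by Lemma~\ref{lem:directed}.

For part~\eqref{it:MA}, take $|X|=|G|$ and order the charts by
extension. For each $x\in X$, the charts whose domain contains $x$ form
a dense set, by Example~\ref{ex:charts} and Theorem~\ref{th:closing}. By
(F1), every chart is the normal closure of a finite set, and so there
are only countably many charts over a given finite set. The
$\Delta$-system lemma now shows that any uncountable family of charts
has an uncountable subfamily whose domains have pairwise the same
intersection $S_0$. Two members of this subfamily have the same
restriction to $S_0$, and by Theorem~\ref{th:closing} they have a common
extension. Thus there is no uncountable antichain. A filter meeting all
of our dense sets satisfies the hypotheses of
Lemma~\ref{lem:directed}.
\end{proof}

\section{Parallelepipeds}
\label{sec:three}

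From here on we fix a prime $p$.

\subsection{Conjugating by a root}
Our first lemma expresses a power of the conjugate of $u$ by a $p$-th
root of $s$ as a word in $s$ and $u$.

\begin{lemma}
\label{lem:word}
For every $c\in\N$, there exist $k_c\in\N$ and a word $W_c$ in two
letters such that:
\begin{enumerate}
\item\label{it:word1}
$W_c(t^p,u)=(u^{pk_c})^t$ whenever $\gen{t,u}$ is nilpotent of class at
most $c$.
\item\label{it:word2}
$W_c(s,u)=\bigl(u^p[u,s]\bigr)^{k_c}$ whenever $\gen{s,u}$ is nilpotent
of class at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the free nilpotent group of class $\max(c,2)$ on $t$ and
$u$. By (F1), the subgroup $\gen{t^p,u}$ has finite index. So there
exist $M\in\N$ and a word $W$ such that
\begin{equation}
\label{eq:word}
 W(t^p,u)=(u^t)^M\quad\text{ in }\Phi\ .
\end{equation}
There are integers $i,j,k$ such that $W(s,u)=s^iu^j[u,s]^k$ in every
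group of class at most $2$. Modulo $\gamma_3(\Phi)$,
equation~\eqref{eq:word} becomes
$$
 t^{pi}\,u^j\,[u,t]^{pk}=u^M\,[u,t]^M\ .
$$
As $\Phi/\gamma_3(\Phi)$ is free nilpotent of class $2$, this forces
$i=0$ and $j=M=pk$. We take $W_c=W$ and $k_c=k$.
\end{proof}

\begin{notation}
Let $\eta(c)$ be the least $e\in\N$ such that $p^e$ does not divide
$pk_c$.
\end{notation}

\subsection{Some finite $p$-groups}
\label{subsec:finite}
Let $e,d\in\N$ and write $q=p^e$. We begin with the wreath product
$$
 D:=C_{p^{d+1}}\wr C_q\ .
$$
Let $g$ generate the top group $C_q$, let $m$ generate one of the $q$
factors of the base group, and set $h=g^m$. Both $g$ and $h$ have order
$q$. Define
$$
 a:=g^{q/p}\quad\text{ and }\quad b:=h^{q/p}=a^m\ .
$$

\begin{lemma}
\label{lem:ab}
The group $\gen{a,b}$ has class greater than $d$.
\end{lemma}

\begin{proof}
This group is generated by two elements of order $p$, and so each of its
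lower central factors has exponent dividing $p$. If its class were at
most $d$, its exponent would divide $p^d$. But $a\inv b=(m^a)\inv m$ has
order $p^{d+1}$, because $m$ and $m^a$ generate different factors of the
base group.
\end{proof}

We now pass to $D\wr C_q$. Its base group consists of the functions
$f\colon\Z/q\Z\to D$, and its top group is generated by an element $v$
with $f^v(i)=f(i-1)$. Define two elements of the base group by
$$
 s(i)=h^i\ ,\qquad
 u(i)=\begin{cases} g&\text{if }i=0\\ 1&\text{otherwise\ .}\end{cases}
$$
(Using such a function $s$ to write a constant function as a commutator
is a device of B.~H.~Neumann and H.~Neumann~\cite{NN}.)

\begin{definition}
We let $P(e,d)$ denote the subgroup $\gen{s,u,v}$ of $D\wr C_q$.
\end{definition}

It is a finite $p$-group of derived length at most $3$.

\begin{lemma}
\label{lem:pairs}
In $P(e,d)$, the following hold:
\begin{enumerate}
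\item\label{it:su} $s$ and $u$ commute.
\item\label{it:sv} The element $z:=[v,s]$ is the constant function equal
to $h$, and $\gen{s,v}$ has class at most $2$.
\item\label{it:uv} $\cl\gen{u,v}\leq e(p^e+1)$.
\item\label{it:big} $\cl\gen{u^{q/p},z^{q/p}}>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{it:su} holds because $s(0)=1$. We have $z=(s^v)\inv s$, so
that $z(i)=h^{-(i-1)}h^i=h$. This function commutes with $s$ and with
$v$, which proves~\eqref{it:sv}. The group $\gen{u,v}$ is contained in
$\gen g\wr C_q$, which has order $q^{q+1}=p^{e(q+1)}$, and this
gives~\eqref{it:uv}. Finally, evaluation at $0$ is a homomorphism from
the base group to $D$. It maps $u^{q/p}$ to $a$ and $z^{q/p}$ to $b$,
and so~\eqref{it:big} follows from Lemma~\ref{lem:ab}.
\end{proof}

What matters is that the bounds in the first three parts do not involve
$d$.

\subsection{The obstruction}

\begin{proposition}
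\label{prop:obstruction}
Let $E=\gen{\tilde s,\tilde u,\tilde v}$ be a torsion-free nilpotent
group, and let $\rho\colon E\to P(e,d)$ be a homomorphism mapping
$\tilde s,\tilde u,\tilde v$ to $s,u,v$. Assume that
$$
 e\geq\eta\bigl(\cl\gen{\tilde s,\tilde u}\bigr)\quad\text{ and }\quad
 e\geq\eta\bigl(\cl\gen{\tilde s,\tilde v}\bigr)\ .
$$
Then $\cl\gen{\tilde u,\tilde v}>d$.
\end{proposition}

\begin{proof}
Write $c=\cl\gen{\tilde s,\tilde u}$ and $c'=\cl\gen{\tilde s,\tilde v}$,
and consider the two elements
$$
 x:=W_c(\tilde s,\tilde u)\quad\text{ and }\quad
 y:=W_{c'}(\tilde s,\tilde v)
$$
of $E$. We bound the class of $\gen{x,y}$ from both sides.

By (F2), $E$ lies in a torsion-free nilpotent group containing an
element $t$ with $t^p=\tilde s$. By (F1), $\gen{\tilde s,\tilde u}$ has
finite index in $\gen{t,\tilde u}$, and so by (F2) the latter group has
class $c$. In the same way, $\gen{t,\tilde v}$ has class $c'$.
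Part~\eqref{it:word1} of Lemma~\ref{lem:word} gives
$$
 x=\bigl(\tilde u^{pk_c}\bigr)^t\quad\text{ and }\quad
 y=\bigl(\tilde v^{pk_{c'}}\bigr)^t\ .
$$
Thus $\gen{x,y}$ is contained in $\gen{\tilde u,\tilde v}^t$, and
\begin{equation}
\label{eq:upper}
 \cl\gen{x,y}\leq\cl\gen{\tilde u,\tilde v}\ .
\end{equation}

On the other hand, by part~\eqref{it:word2} of Lemma~\ref{lem:word} and
parts~\eqref{it:su} and~\eqref{it:sv} of Lemma~\ref{lem:pairs},
$$
 \rho(x)=u^{pk_c}\quad\text{ and }\quad
 \rho(y)=(v^pz)^{k_{c'}}\ .
$$
The element $u$ has order $q$. So does $v^pz$, since $v$ and $z$ are
commuting elements of order $q$ with $\gen v\cap\gen z=\{1\}$. By
hypothesis, $q$ divides neither $pk_c$ nor $k_{c'}$. Hence $\rho(x)$ and
$\rho(y)$ are nontrivial elements of the cyclic $p$-groups $\gen u$ and
$\gen{v^pz}$. A nontrivial subgroup of a cyclic $p$-group contains its
elements of order $p$, and so
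$$
 u^{q/p}\in\gen{\rho(x)}\quad\text{ and }\quad
 z^{q/p}=(v^pz)^{q/p}\in\gen{\rho(y)}\ .
$$
By part~\eqref{it:big} of Lemma~\ref{lem:pairs}, the group
$\rho\bigl(\gen{x,y}\bigr)$ has class greater than $d$. Combining this
with~\eqref{eq:upper} completes the proof.
\end{proof}

\begin{example}[Seven vertices that cannot be closed]
\label{ex:notclosed}
Choose $e\geq\max\bigl(\eta(1),\eta(2)\bigr)$ and set $d=e(p^e+1)$. Take
$G=P(e,d)$ and $X=\{s,u,v\}$. By Lemma~\ref{lem:pairs}, the subgroups
$$
 \gamma_2(F_{\{s,u\}})\ ,\qquad\gamma_3(F_{\{s,v\}})\ ,\qquad
 \gamma_{d+1}(F_{\{u,v\}})
$$
are charts, and their restrictions to single generators are all trivial.
We thus have compatible charts at seven vertices of the cube
$\{0,1\}^X$. By Proposition~\ref{prop:obstruction}, no chart over $X$
extends them.
\end{example}

\section{A group without a cover}
\label{sec:main}

Example~\ref{ex:notclosed} rules out only one choice of charts, and the
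finite group in it has other covers. To rule out every choice, we put
many such groups together. We need the following well known property
of $\omega_1$.

\begin{lemma}
\label{lem:omega}
There is a function $e\colon\omega_1\times\omega_1\to\N$ such that, for
all functions $M,M'\colon\omega_1\to\N$, there exist
$\beta,\gamma<\omega_1$ with
$$
 e(\beta,\gamma)\geq M(\beta)\quad\text{ and }\quad
 e(\beta,\gamma)\geq M'(\gamma)\ .
$$
\end{lemma}

\begin{proof}
Choose $e$ so that, for each $\beta$, the function $e(\beta,\cdot)$ is
one to one on the countable set $\{\gamma\colon\gamma<\beta\}$. The
function $M'$ takes a constant value $k$ on some countably infinite set
$C$. Let $\beta<\omega_1$ be larger than every element of $C$. Then
$e(\beta,\cdot)$ is unbounded on $C$, and so it exceeds
$\max\bigl(M(\beta),k\bigr)$ at some $\gamma\in C$.
\end{proof}

\subsection{The construction}
Fix such a function $e$, and let $\CA$ be the set of all functions
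$\alpha\colon\omega_1\times\omega_1\to\N$. For each triple
$\tau=(\alpha,\beta,\gamma)\in\CA\times\omega_1\times\omega_1$, set
$$
 P_\tau:=P\bigl(e(\beta,\gamma),\,\alpha(\beta,\gamma)\bigr)\ .
$$
We define elements $s_\alpha$, $u_\beta$ and $v_\gamma$ of the Cartesian
product $\prod_\tau P_\tau$ by giving their coordinates:
\begin{itemize}
\item $s_\alpha$ is equal to $s$ at each triple with first entry
$\alpha$;
\item $u_\beta$ is equal to $u$ at each triple with second entry
$\beta$;
\item $v_\gamma$ is equal to $v$ at each triple with third entry
$\gamma$;
\end{itemize}
and all other coordinates are equal to $1$. Let
$$
 G:=\bigl\langle s_\alpha,\ u_\beta,\ v_\gamma\colon
 \alpha\in\CA,\ \beta<\omega_1,\ \gamma<\omega_1\bigr\rangle\ .
$$

\subsection{The answer to Plotkin's question}

\begin{theorem}
\label{th:main}
The group $G$ is locally nilpotent, is residually a finite $p$-group,
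and has derived length $3$ and cardinality $2^{\aleph_1}$. It is not a
homomorphic image of any torsion-free locally nilpotent group.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that $G$ is locally nilpotent. Let
$\CA_0\subset\CA$ and $B_0,C_0\subset\omega_1$ be finite, and let $H$ be
the subgroup spanned by the corresponding generators. It suffices to
bound the class of the projection $H_\tau$ of $H$ in $P_\tau$, uniformly
in $\tau=(\alpha,\beta,\gamma)$.

If $\beta\notin B_0$ or $\gamma\notin C_0$, then $H_\tau$ is contained in
$\gen{s,v}$ or in $\gen{s,u}$, and has class at most $2$. If
$\beta\in B_0$, $\gamma\in C_0$ and $\alpha\notin\CA_0$, then
$H_\tau=\gen{u,v}$. By part~\eqref{it:uv} of Lemma~\ref{lem:pairs}, its
class is bounded in terms of $e(\beta,\gamma)$, which takes only
finitely many values on $B_0\times C_0$. There remain finitely many
triples, and for each of them $H_\tau$ is a finite $p$-group.

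\medskip\noindent\emph{Step 2.}
Assume that $\pi\colon E\to G$ is a surjective homomorphism, where $E$ is
torsion-free and locally nilpotent. Choose preimages
$\tilde s_\alpha,\tilde u_\beta,\tilde v_\gamma$ of the generators. The
formula
\begin{equation}
\label{eq:diagonal}
 \alpha(\beta,\gamma):=\cl\gen{\tilde u_\beta,\tilde v_\gamma}
\end{equation}
defines an element $\alpha$ of $\CA$. For this particular $\alpha$, set
$$
 M(\beta):=\eta\bigl(\cl\gen{\tilde s_\alpha,\tilde u_\beta}\bigr)
 \quad\text{ and }\quad
 M'(\gamma):=\eta\bigl(\cl\gen{\tilde s_\alpha,\tilde v_\gamma}\bigr)\ .
$$
Let $\beta$ and $\gamma$ be given by Lemma~\ref{lem:omega}, and let
$\tau=(\alpha,\beta,\gamma)$.

The group $\gen{\tilde s_\alpha,\tilde u_\beta,\tilde v_\gamma}$ is
torsion-free and nilpotent. Composing $\pi$ with the projection on
$P_\tau$ maps its three generators to $s$, $u$ and $v$. The hypotheses
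of Proposition~\ref{prop:obstruction} are satisfied with
$e=e(\beta,\gamma)$ and $d=\alpha(\beta,\gamma)$, and so
$$
 \cl\gen{\tilde u_\beta,\tilde v_\gamma}>\alpha(\beta,\gamma)\ .
$$
This contradicts~\eqref{eq:diagonal}.

\medskip\noindent\emph{Step 3.}
Being a subgroup of $\prod_\tau P_\tau$, the group $G$ is residually a
finite $p$-group and has derived length at most $3$. By Step~2 and
Theorem~\ref{th:metab} below, it is not metabelian. Finally
$|\CA|=2^{\aleph_1}$ and the elements $s_\alpha$ are distinct, so that
$|G|=2^{\aleph_1}$.
\end{proof}

\begin{remark}
The group $G$ is not even a homomorphic image of a locally nilpotent
group without elements of order $p$. Indeed, the torsion elements of
such a group form a normal subgroup with torsion-free quotient. Their
orders are prime to $p$, and so they map to $1$ in $G$.
\end{remark}

\section{Metabelian groups}

In derived length $2$, all the charts can be written down at once.

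\begin{theorem}
\label{th:metab}
Every metabelian locally nilpotent group is a homomorphic image of a
torsion-free metabelian locally nilpotent group.
\end{theorem}

\begin{proof}
Let $\pi\colon\Phi\to G$ be a surjection from the free metabelian group
$\Phi$ on a set $X$. Let $R$ be the normal closure in $\Phi$ of those
commutators
\begin{equation}
\label{eq:comm}
 [x,y,z_1,\dots,z_k]\ ,\qquad k\geq0,\quad x,y,z_1,\dots,z_k\in X\ ,
\end{equation}
that belong to $\ker\pi$. Then $\Phi/R$ maps onto $G$. If $S\subset X$ is
finite, all sufficiently long commutators~\eqref{eq:comm} with entries
in $S$ lie in $R$, and so $\Phi/R$ is locally nilpotent. As
$\Phi/\gamma_2(\Phi)$ is free abelian, it remains to show that
$\gamma_2(\Phi)/R$ is torsion-free.

Let $\Lambda$ be the integral group ring of $\Phi/\gamma_2(\Phi)$, and
write $t_x=x-1\in\Lambda$ for $x\in X$. The Magnus embedding~\cite{Mag}
identifies the $\Lambda$-module $\gamma_2(\Phi)$ with a submodule of the
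free $\Lambda$-module $L$ with basis $(\xi_x\colon x\in X)$, in such a
way that the commutator~\eqref{eq:comm} corresponds to
\begin{equation}
\label{eq:binomial}
 (\xi_xt_y-\xi_yt_x)\,t_{z_1}\cdots t_{z_k}\ .
\end{equation}
Thus $R$ is the submodule of $L$ generated by a certain family of
elements~\eqref{eq:binomial}.

Let $\Lambda_0=\Z[t_x\colon x\in X]$, let $L_0$ be the free
$\Lambda_0$-module with basis $(\xi_x)$, and let $R_0$ be the
$\Lambda_0$-submodule generated by the same family. The products of an
element $\xi_x$ by a monomial form a $\Z$-basis of $L_0$, and $R_0$ is
spanned over $\Z$ by differences of two such basis elements. Therefore
$L_0/R_0$ is a free abelian group, on the classes of an equivalence
relation on this basis. Now $L/R$ is the localization of $L_0/R_0$
obtained by inverting the elements $1+t_x$. Since localization is exact,
multiplication by a nonzero integer is one to one on $L/R$. Hence $L/R$
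is torsion-free, and so is its subgroup $\gamma_2(\Phi)/R$.
\end{proof}

\section{Smaller examples?}
\label{sec:smaller}

Let $\kappa$ be the least cardinality of a locally nilpotent group
without a cover. Theorems~\ref{th:small} and~\ref{th:main} locate this
cardinal as follows.

\begin{corollary}
We have $\aleph_2\leq\kappa\leq2^{\aleph_1}$. Moreover
$\kappa=2^{\aleph_1}$ if $2^{\aleph_1}=\aleph_2$, and also if Martin's
Axiom holds and $2^{\aleph_0}>\aleph_1$. If ZFC is consistent, it neither
proves nor refutes that every locally nilpotent group of cardinality
$\aleph_2$ has a cover.
\end{corollary}

\begin{proof}
The inequalities are part~\eqref{it:aleph1} of Theorem~\ref{th:small}
and Theorem~\ref{th:main}, and they give the first case of equality.
Martin's Axiom and $2^{\aleph_0}>\aleph_1$ imply that
$2^{\aleph_1}=2^{\aleph_0}$, and so the second case follows from
part~\eqref{it:MA} of Theorem~\ref{th:small}. Both the generalized
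continuum hypothesis and the conjunction of Martin's Axiom with
$2^{\aleph_0}>\aleph_2$ are consistent relative to ZFC (see~\cite{Kun}
for these facts). Under the former, there is a locally nilpotent group
of cardinality $\aleph_2$ without a cover. Under the latter there is
none.
\end{proof}

Thus the cardinality in Theorem~\ref{th:main} is the least possible in
the two most familiar models. We do not know whether
$\kappa<2^{\aleph_1}$ is consistent. In our construction, the size of
$G$ comes entirely from the set $\CA$, which has to anticipate every
function on $\omega_1\times\omega_1$. A smaller example of the same kind
would require a smaller family of functions for which the diagonal
argument still works.

\end{document}
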